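# Field Independence of the Magnetization Deficit in $Ga_{1-x}Mn_xAs$ with Disordered Mn Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a quantum Heisenberg model of $Ga_{1-x}Mn_xAs$ in which interstitial Mn spins are bound antiferromagnetically to arbitrary sites of a disordered ferromagnetic host. We prove that the resulting ground-state magnetization deficit is exactly independent of field up to an explicit threshold that does not depend on system size. Rare clusters of pairs that violate our criterion release a moment at most proportional to their number. The criterion is sharp to leading order in $1/S$. For $S=5/2$ a second criterion covers every strength of the pair coupling when the pairs are dilute enough. With a long-ranged host coupling and parameters estimated for three published samples, it excludes any recovery of moment below 9 to 17 T, compared with the 3 T reached in the measurements on them.

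Holes in $Ga_{1-x}Mn_xAs$ couple the $S=5/2$ spins of substitutional Mn ferromagnetically, and the material has become the standard example of a ferromagnetic semiconductor.[1] Low temperature growth also places some of the Mn on interstitial sites.[2] These ions are attracted to substitutional Mn, and calculations find that the two spins of such a pair couple antiferromagnetically.[3,4] Pairing is now the usual explanation for moments well below $5\,\mu_B$ per Mn.

Potashnik *et al.*[5] found that fields up to 3 T do not restore the missing moment. They proposed that the inactive spins are energetically separated from the ferromagnet, on a scale of at least 15 K. X-ray dichroism has since probed the pairs up to 6 T,[6] and theories of the magnetization commonly just remove them from the active spins.[7] The separation is not automatic, however. Each pair is coupled to a host with gapless spin waves, and pairs interact through that host. The Lieb–Mattis theorem[8] fixes the zero-field moment but gives no gap that survives in a large sample. Spin-wave[9] and numerical[10] studies treat single impurities or periodic arrays. Recent gap theorems based on Lee–Yang zeros[11,12] allow disorder, but they need a field that favors the ordered direction of every spin, and here the field opposes the interstitials. In this paper, we prove the separation for the interacting, disordered quantum model and bound its size. We know of no earlier size-independent bound of this kind. The method adapts the barrier argument of Marcus, Spielman and Srivastava[13] to imaginary-time evolution.

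We take $N$ substitutional spins $j$, of which $N_I$ carry one interstitial each. Paired sites are labeled $a$, their interstitials $b$, and unpaired sites $e$. All spins have length $S$, and we write $m=2S$ and $h=g\mu_BB$. The Hamiltonian is

$$H=-\sum_{i<j}K_{ij}\,\mathbf S_i\cdot\mathbf S_j+J\sum_{\rm pairs}\mathbf S_a\cdot\mathbf S_b-hS^z. \tag{1}$$

Here $J>0$, and the $K_{ij}\ge0$ are arbitrary apart from connecting the host. As in Ref. 3, an interstitial couples only to its partner. Let $E(M)$ be the lowest zero-field energy with $S^z=M$. It is minimal at $M_0=S(N-N_I)$,[8] which lies $2SN_I$ below saturation. Our aim is the inequality

$$E(M_0+n)-E(M_0)\ge n\omega\qquad\text{for all }n\ge0. \tag{2}$$

It implies that every ground state has $S^z=M_0$ for $0<h<\omega$.

Suppose that (2) holds only after $N_{\rm bad}$ of the interstitials have been decoupled, leaving a ground energy $E'$. Each restored bond $J[\mathbf S_a\cdot\mathbf S_b+S(S+1)]$ lies between $0$ and $JS(2S+1)$. With this choice of constant, $E(M_0+n)\ge E'+\omega(n-2SN_{\rm bad})$. Pointing the decoupled spins down gives $E(M_0)\le E'+JS(2S+1)N_{\rm bad}$. A ground state with $S^z=M_0+\delta M$ obeys $E(M_0+\delta M)-h\,\delta M\le E(M_0)$, so the recovered fraction of the deficit satisfies

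$$0\le\frac{\delta M}{2SN_I}\le\frac{N_{\rm bad}}{N_I}\,\frac{\omega+J(S+\frac12)}{\omega-h},\qquad 0<h<\omega. \tag{3}$$

To prove (2) we represent states by polynomials of degree at most $m$ in each of the variables $z_j$ (substitutional) and $w_b$ (interstitial). On each site $S^z=S-z\partial$, $S^+=\partial$ and $S^-=mz-z^2\partial$. Up to a constant, $-H$ at zero field becomes

$$L=J\sum_{\rm pairs}D_{ab}-\sum_{i<j}K_{ij}D_{ij},\qquad D_{ij}=\tfrac12(z_i-z_j)\left[m(\partial_i-\partial_j)+(z_i-z_j)\partial_i\partial_j\right], \tag{4}$$

with $w_b$ as the second variable in $D_{ab}$. We call a polynomial *stable* if it has no zero in the tube where all ${\rm Im}\,z_j>0$ and all ${\rm Im}\,w_b<0$. The evolution $e^{tL}$ preserves stability, also in the presence of spectator variables. This fact goes back to Asano and to Suzuki and Fisher.[14] In the form needed here it is Theorem 1.1 of Ref. 12: a real operator of order at most two that respects the degree bounds generates such a semigroup if its second-order coefficients are nonpositive at real arguments. That condition holds for (4) in the variables $z$ and $-w$.

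We evaluate everything at the point $X$ given by $w_b=0$, $z_a=\xi$, $z_e=1$, where $0<\xi\le1$, and we put $\varepsilon=1-\xi$. Positive numbers $\phi_j$ will be called *admissible* if $z_j\phi_j\le m$ and $\sum_jz_j\phi_j>mN_I$.

For admissible $\phi_j$ we construct a starting polynomial $f$ as follows. Take the coefficient of $s^{mN_I}$ in $\prod_j[1+s\alpha_j(z_j-w)]^m$, with weights $\alpha_j>0$. It is an elementary symmetric polynomial, and hence stable. Polarize $w$ into $mN_I$ variables, which preserves stability by the Grace–Walsh–Szegő theorem,[15] and set groups of $m$ of these equal to each $w_b$. The result is homogeneous and invariant under a common shift of all variables. Its coefficients in $(z,-w)$ are nonnegative.

At $X$, the quantities $z_j\partial_j\ln f$ are the mean occupations of an exponential family on the integer points of $\{0\le\nu_j\le m,\ \sum_j\nu_j=mN_I\}$. By varying the $\alpha_j$ we can give them any value in the relative interior of this set. We choose them proportional to $z_j\phi_j$, so that initially $\partial_j\ln f<\phi_j$.

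Now shift every $w_b$ by $-\tau$ and evolve, writing $e^{tL}f(z,w-\tau)=\sum_n\tau^nf_n$. This polynomial has no zero in the tube for ${\rm Im}\,\tau>0$. Each $f_n$ is homogeneous and shift invariant, and lies in the sector $S^z=M_0+n$. In the monomials of $(z,-w)$, the matrix of $L$ in each sector is irreducible with nonnegative off-diagonal entries. By the Perron–Frobenius theorem, $f_n(X)/f_0(X)$ is therefore asymptotic to a positive constant times $e^{-t[E(M_0+n)-E(M_0)]}$. At $X$ the polynomial in $\tau$ has only real negative roots, so

$$f_n/f_0\le R^n/n!,\qquad R=f_1/f_0. \tag{5}$$

(Reference 12 compares sectors in a similar way.) It thus suffices to show that $R(X)$ decays at least as fast as $e^{-\omega t}$.

Put $u=\ln f_0$, and let subscripts on $u$ and on $F$ below denote derivatives. Let $F$ be any of the functions $R$, $u_j$ or $U_b=-u_b$. Each is a logarithmic derivative of a stable polynomial, so ${\rm Im}\,F\le0$ in the tube. Each is also shift invariant and homogeneous of degree $-1$. For a real vector $v$, the rational function $F(\sigma X+v)$ therefore maps the upper half of the $\sigma$ plane into the closed lower half and vanishes at infinity. It must have the form $\sum_lr_l/(\sigma-\sigma_l)$, with $r_l>0$ and real $\sigma_l$. Expanding in $1/\sigma$ gives, at $X$,

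$$F=\sum_lr_l,\qquad\partial_vF=\sum_lr_l\sigma_l,\qquad\partial_v^2F=2\sum_lr_l\sigma_l^2. \tag{6}$$

Hence the Hessian of $F$ is positive semidefinite, and $F\,\partial_v^2F\ge2(\partial_vF)^2$.

Stability and the two symmetries imply that $f_0$ cannot vanish at a real point where all the $z$ lie strictly on one side of all the $w$. If $v$ is a unit step lowering $z_j$, the poles are therefore confined to $[0,1/z_j]$. If $v$ is a unit step raising $w_b$, they are confined to $[0,1/\xi]$. With $Q_j=-F_j$ and $P_b=F_b$, Eq. (6) then gives

$$Q_j\ge0,\quad P_b\ge0,\qquad F_{jj}\le2Q_j/z_j,\qquad F_{bb}\le2P_b/\xi. \tag{7}$$

Write $Q'=\sum_aQ_a$ and $Q''=\sum_eQ_e$. Shift invariance and homogeneity give $\sum_bP_b=Q'+Q''$ and $F=\xi Q'+Q''$. Finally, $f_0$ has at most $m$ roots in any one variable, all real, and those in $w_b$ are at least $\xi$. Combining this with (6) for $F=U_b$, we obtain

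$$-u_{jj}\ge u_j^2/m,\qquad0\le U_b\le m/\xi,\qquad u_{aab}\le-2\xi u_{ab}^2/m. \tag{8}$$

The time dependence of these functions is governed by $\mathcal LF=[L(f_0F)-F\,Lf_0]/f_0$. Specifically, $\partial_tR=\mathcal LR$ and $\partial_tu_j=\mathcal Lu_j+[\partial_j,L]f_0/f_0$. Bonds between sites with equal $z$ do not contribute to $\mathcal L$ at $X$, so

$$\begin{aligned}\mathcal LF={}&\frac{J\xi}2\sum_{\rm pairs}\left[-(m-\xi U_b)Q_a-(m-\xi u_a)P_b+\xi F_{ab}\right]\\&+\frac\varepsilon2\sum_{a,e}K_{ae}\left[-(m-\varepsilon u_e)Q_a+(m+\varepsilon u_a)Q_e-\varepsilon F_{ae}\right].\end{aligned} \tag{9}$$

By (7) and the positivity of the Hessian, $\xi F_{ab}\le\theta P_b+Q_a/\theta$ for any $\theta>0$.

The second line of (9) vanishes for $\xi=1$. For $\xi<1$ we introduce two bounds on the host couplings,

$$\sum_eK_{ae}\ge k_1\ \text{ for every }a,\qquad\sum_aK_{ea}\le k_2\ \text{ for every }e. \tag{10}$$

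Fix $a$ and let $v$ lower each $z_e$ by $K_{ae}\le k_2$. The poles then lie in $[0,k_2]$, so $\partial_v^2F\le2k_2\sum_eK_{ae}Q_e$. Positivity of the Hessian now gives $|\sum_eK_{ae}F_{ae}|\le k_2Q_a/\xi+\sum_eK_{ae}Q_e$.

Suppose that at some time all $\xi u_a\le\lambda$ and, if $\xi<1$, all $u_e\le\phi\le m/\varepsilon$. Inserting these estimates in (9) and dropping the first term, which is nonpositive, we find $\mathcal LF\le-c_1Q''-c_2Q'$, where

$$\begin{aligned}c_1&=\frac{J\xi}2(m-\lambda-\theta)-\frac{k_2\varepsilon}2\Big(m+\frac{\varepsilon\lambda}\xi+\varepsilon\Big),\\c_2&=\frac{J\xi}2\Big(m-\lambda-\theta-\frac1\theta\Big)+\frac{k_1\varepsilon}2(m-\varepsilon\phi)-\frac{k_2\varepsilon^2}{2\xi}.\end{aligned} \tag{11}$$

If $c_1\ge\omega$ and $c_2\ge\xi\omega$, then $\mathcal LF\le-\omega F$. With $F=R$ this is the decay we need, provided that the bounds on the $u_j$ persist for all time.

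To follow the $u_j$ we take $F=u_j$. On a paired site $a$ we treat its own pair more carefully, using $P_b=u_{ab}$ and $Q_a=-u_{aa}$. The commutator with that pair adds $\frac J2[m(u_a+U_b)+2\xi(P_b-u_aU_b)]$. Put $\ell=\xi u_a$, $\nu=\xi U_b$ and $c=\xi^2P_b$. By (8), the total contribution of the pair exceeds the amount allowed for it in (11) by at most $J/2\xi$ times

$$\Big[m(\ell+\nu)-2\ell\nu-\frac{(m-\nu)\ell^2}m\Big]+\Big[(2-\theta)c-\frac{2c^2}m-\frac{\ell^2}{m\theta}\Big].$$

The first bracket is linear in $\nu$ with slope $(m-\ell)^2/m$, so it is largest at $\nu=m$. Maximizing the second over $c$, we bound the sum by

$$W(\ell)=m(m-\ell)+\frac{m(2-\theta)^2}8-\frac{\ell^2}{m\theta}.$$

With $\chi_j=1$ on paired sites and $0$ elsewhere, it follows that

$$\partial_tu_j\le-\omega u_j+\chi_j\frac J{2\xi}W(\xi u_j)-\sum_i\frac{K_{ij}}2\left[m(u_j-u_i)+2(z_j-z_i)(u_{ij}+u_iu_j)\right]. \tag{12}$$

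Suppose the right side is negative whenever $u_j=\phi_j$ and all other $u_i\le\phi_i$. Then no $u_j$ can reach its barrier $\phi_j$ for a first time, and (2) follows. We now give two such barriers.

The first applies to any host and any placement of the pairs. Let $(\Lambda\zeta)_i=\sum_jK_{ij}(\zeta_i-\zeta_j)$, fix $\omega>0$, and solve the one-particle equation

$$(\omega+S\Lambda+JS\chi)\,\zeta=\omega. \tag{13}$$

The solution obeys $0<\zeta\le1$ and is a landscape function in the sense of Filoche and Mayboroda.[16]

*Call a pair good if*

$$JS\,\zeta_a\ge\omega+\tfrac{17}{16}J. \tag{14}$$

*If all pairs are good, (2) holds. In general (3) holds, with $N_{\rm bad}$ the number of pairs that are not good.*

Decoupling interstitials only increases $\zeta$, so it is enough to prove the first statement, and we may assume $N_I\ge1$. Take $\xi=\theta=1$, $\mu=m+\frac18$ and $\phi_j=\mu(1-\zeta_j)$. Equation (13) becomes

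$$(\omega+S\Lambda)\phi=JS\chi(\mu-\phi). \tag{15}$$

Thus $\phi$ is positive and takes its maximum $\lambda$ on a paired site. By (14), $\lambda<m-2-2\omega/J$. Summing (15) gives $\omega\sum_j\phi_j=\mu JS\sum_a\zeta_a>\omega mN_I$, so $\phi$ is admissible. Equation (11) supplies the rate $\omega_1=\frac J2(m-\lambda-2)>\omega$, and $\frac J2W(\ell)\le JS(\mu-\ell)$. At a point of contact, (12) with rate $\omega_1$ and (15) give $\partial_tu_j\le-(\omega_1-\omega)\phi_j<0$. This completes the proof.

Criterion (14) cannot be improved at leading order in $1/S$. Linear spin-wave theory ends the plateau where the operator $\omega+S\Lambda-\chi JS\omega/(JS-\omega)$ acquires a zero mode. If all pairs are equivalent by symmetry, $1-\zeta$ is such a mode exactly when $JS\zeta_a=\omega$. Quantum fluctuations therefore cost at most the term $17J/16$. For an exact comparison, take a rigid host ($K\to\infty$) with $y=N_I/N$. The Hamiltonian reduces to $J/N$ times the product of the two sublattice spins, and its gap is $JS(1-y)+J/N$. In this limit $\zeta=\omega/(\omega+JSy)$, and (14) allows $\omega=JS(1-y)-O(J)$ as $S\to\infty$.

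Now let each site be paired independently with probability $y$. The matrix $\Gamma=\omega(\omega+S\Lambda)^{-1}$ is nonnegative and its rows sum to one. The Feynman–Kac formula and Jensen's inequality give $\zeta_a\ge\exp[-JS(\Gamma\chi)_a/\omega]$. A pair is therefore good if $(\Gamma\chi)_a\le\rho$, where $\rho=(\omega/JS)\ln[JS/(\omega+17J/16)]$. When $\rho>y+\Gamma_{aa}$, Hoeffding's inequality yields

$${\rm Prob}(\text{pair }a\text{ is not good})\le\exp\Big[-\frac{2(\rho-y-\Gamma_{aa})^2}{\sum_j\Gamma_{aj}^2}\Big]. \tag{16}$$

For $S=5/2$ and $\omega=J/2$ we have $\rho=0.094$. On a large cubic lattice with nearest-neighbor coupling $K$, the Fourier integrals give $\Gamma_{aa}=O(J/K)$ and $\sum_j\Gamma_{aj}^2=O((J/K)^{3/2})$. For $y<\rho$ and small $J/K$, the mean fraction recovered at $h\le J/4$ is then at most $14\exp[-C(K/J)^{3/2}]$, with $C=C(y)>0$.

The calculated pair couplings are larger than the host coupling, and for these (14) is too restrictive. The second barrier uses $\xi<1$, which lets the host coupling absorb part of the quantum correction.

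*Assume (10). Suppose that $0<\xi<1$, $\theta>0$ and $0<\lambda,\phi\le m$ satisfy $\lambda+\phi k_1/k_2>m$ and $\beta\equiv m\lambda-\phi(m\xi+2\varepsilon\lambda)\ge0$. Then (2) holds for any $\omega>0$ with*

$$\text{(a) }\omega\le c_1,\quad\text{(b) }\xi\omega\le c_2,\quad\text{(c) }\frac{k_2}{2\xi}(\beta+2\varepsilon\phi)<\omega\phi,\quad\text{(d) }\frac J2W(\lambda)<\frac{k_1}2\beta+\omega\lambda. \tag{17}$$

We take the barrier $\lambda/\xi$ on paired sites and $\phi$ on the others. Summing (10) gives $k_1N_I\le k_2(N-N_I)$, so this barrier is admissible. The condition $\beta\ge0$ implies $m\ge2\varepsilon\phi$. At a point of contact, bonds to sites of the same kind contribute nonpositive terms to (12).

If contact occurs at a paired site, we use $u_{ae}\le0$. Each bond to an unpaired site then contributes at most $-K_{ae}\beta/2\xi$, and (d) gives $\partial_tu_a<0$. If contact occurs at an unpaired site, we use $-u_{ae}\le u_e/\xi$, which follows from $F=\xi Q'+Q''$ with $F=u_e$. Each bond to a paired site then contributes at most $K_{ae}(\beta+2\varepsilon\phi)/2\xi$, and (c) gives $\partial_tu_e<0$. This completes the proof.

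If some sites have a coupling above $k_2$ to paired sites, or below $k_1$ to unpaired ones, we decouple every interstitial on or coupled to such a site. The remainder obeys (10), and (3) applies.

For $S=5/2$ the conditions can be met in closed form. *For every $J>0$, (2) holds with*

$$\omega=\frac{Jk_1}{2(J+k_1)}\qquad\text{whenever}\qquad k_2\le\frac{k_1^2}{10(J+k_1)}. \tag{18}$$

To check this, we may take $k_2$ equal to its upper bound. Set $\xi=k_1/(J+k_1)$, $\theta=0.2$, $\lambda=3.3$ and $\phi=16.5/(5+9\varepsilon)$. Then $\beta=16.5-\phi(5+1.6\varepsilon)>0$ and $\lambda+\phi k_1/k_2>5$. Condition (a) reduces to $5\xi+3.3\varepsilon+\varepsilon\xi\le5$, condition (b) to $8.1\varepsilon^2-7.5\varepsilon+2.5\ge0$, and condition (c) to $\phi(5+9.6\varepsilon)>16.5$. All three hold for $0<\varepsilon<1$. Condition (d) holds because $W(3.3)=-0.365$.

Larger gaps follow from fitting the parameters to a given sample, as shown in Table 1 for three annealed samples of Ref. 5. We estimate $k_1$ from the mean-field relation $k_BT_c=k_1S(S+1)/3$. We allow $1\,\mu_B$ per hole and assign the rest of the deficit to pairs. The moment corrected for holes is then $M'=5(1-y)/(1+y)$ in units of $\mu_B$ per Mn. We set $k_2/k_1=y/(1-y)$, as is appropriate when each spin couples to many neighbors. In the convention of (1), the corrected density-functional estimate of Ref. 4 is $J\approx75$ K, and the tight-binding estimate of Ref. 3 is $J\approx142$ K. For these inputs the deficit is strictly constant up to at least 9.3 to 17.1 T, depending on the sample and on $J$.

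These results have definite limits. They concern the ground state of (1), without anisotropy and without the coupling of interstitials to holes found in Ref. 4. The inputs to Table 1 are estimates, and the fields listed are lower bounds on the width of the plateau. We have not raised the experimental lower limit on $J$, which would take new data. We also found no solution of (17) at $J=75$ K for the other four annealed samples of Ref. 5, which have more pairs. The heavily compensated as-grown films that show a high-field slope in x-ray dichroism[6] likewise lie outside our criteria.

Within the pair model, the energetic separation inferred from the 3 T measurements is now a theorem under conditions (14) or (17), with interactions, quantum fluctuations and disorder included. It can be tested at higher fields. If a film with dilute pairs recovers a substantial part of its deficit at low temperature below the fields in Table 1, then either the estimated couplings or the pair model itself must be revised.

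## Captions

Table 1. Solutions of (17) for $S=5/2$, with $k_1$ and $k_2$ estimated from Table 1 of Ref. 5. Energies are in kelvin. The margins are the right side minus the left side of conditions (a) to (d). The last column is $\omega/g\mu_B$ for $g=2$, rounded down.

| Mn (%) | $J$ | $k_1$ | $k_2$ | $\xi$ | $\theta$ | $\lambda$ | $\phi$ | $\omega$ | Margins (a), (b), (c), (d) | $B$ (T) |
|---|---|---|---|---|---|---|---|---|---|---|
| 1.35 | 75 | 14.4 | 0.42 | 0.35 | 0.42 | 3.45 | 0.66 | 13 | 0.19, 0.17, 0.18, 2.8 | 9.6 |
| 1.72 | 75 | 17.1 | 0.41 | 0.40 | 0.42 | 3.34 | 0.45 | 17 | 0.29, 0.17, 0.20, 5.9 | 12.6 |
| 1.72 | 142 | 17.1 | 0.41 | 0.22 | 0.39 | 3.60 | 0.98 | 12.5 | 0.31, 0.66, 0.19, 2.5 | 9.3 |
| 3.34 | 75 | 27.4 | 1.54 | 0.50 | 0.41 | 3.17 | 0.82 | 23 | 0.29, 0.45, 0.35, 7.8 | 17.1 |
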